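\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\hKer}{\textbf{(Ker-Lip)}}
\newcommand{\hConc}{\textbf{($\pi$-Conc)}}
\newcommand{\hStab}{\textbf{($\pi$-Stab)}}
\newcommand{\hWarm}{\textbf{(Warm)}}

\title{Iterative Particle Sampling of Stationary McKean--Vlasov Laws\\
at Polylogarithmic Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary law of a McKean--Vlasov SDE is usually sampled through a system
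of $N$ interacting diffusions. Each particle carries a bias of order $1/N$, so a
sample of accuracy $\eps$ costs a power of $1/\eps$. For a classical log-concave
Gibbs measure, a power of $\log(1/\eps)$ is enough.

We show that a power of $\log(1/\eps)$ is also enough for mean-field equilibria,
with no smallness condition on the interaction. For convex potentials on $\R^d$
with condition number $\kappa$, we sample to total variation accuracy $\eps$ with
$d^3(\kappa\log(d/\eps))^{O(1)}$ evaluations of the potentials and their
gradients. For bounded monotone kernels, which cover mean-field two-layer
networks and entropic zero-sum games, polylogarithmically many draws from Gibbs
measures with frozen interaction suffice, in any dimension. For bounded symmetric
kernels with coercive free energy, one additional draw from a system of
polylogarithmically many particles suffices. The method is an iterative particle
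system whose linear part has no sampling bias and whose nonlinear part is a
subcritical branching recursion.
\end{abstract}

\section{Introduction}

The diffusions introduced by McKean \cite{McK} interact with their own law. They
represent nonlinear Fokker--Planck equations in a form that remains usable in
high dimension. Let $B$ be a $d$-dimensional Brownian motion, $V$ a confinement
potential and $W$ an interaction kernel. We consider the McKean--Vlasov SDE
\begin{equation}\label{eq:sde}
dX_t=-\nabla V(X_t)\,dt-\nabla_xW[X_t,\mu_t]\,dt+\sqrt2\,dB_t,
\qquad \mu_t=\mathrm{Law}(X_t),
\end{equation}
where $W[x,\mu]:=\int W(x,y)\,\mu(dy)$. In many applications the object of
interest is an equilibrium of \eqref{eq:sde}. It is the long-time state of a
granular medium \cite{CMV}, or the trained state of a wide neural network
\cite{MMN,HRSS}. With $\m(dx)=e^{-V(x)}dx$, an equilibrium is a solution of
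\begin{equation}\label{eq:fix}
\pi=\Gamma(\pi),\qquad
\Gamma(\mu)(dx):=\frac{e^{-W[x,\mu]}\,\m(dx)}{\int e^{-W[x',\mu]}\,\m(dx')}.
\end{equation}
We call $\Gamma(\mu)$ a \emph{frozen measure}. If $\mu$ has finitely many atoms,
it is an ordinary Gibbs measure with an explicit potential. The potential of
$\pi$, in contrast, is an integral against $\pi$ itself.

For symmetric $W$, propagation of chaos \cite{Szn} suggests replacing $\pi$ by
one coordinate of the stationary particle system
\begin{equation}\label{eq:gibbs}
\pi_N(dx_1,\dots,dx_N)\ \propto\
\exp\Big(-\frac1{N-1}\sum_{i<j}W(x_i,x_j)\Big)\prod_{i=1}^N\m(dx_i).
\end{equation}
Under suitable conditions the resulting bias is of order $1/N$ \cite{Lac}, and
this order is attained (Section \ref{sec:direct}). Accuracy $\eps$ therefore
requires of the order of $1/\eps$ particles, with $N^2$ interactions to evaluate
at each step.

Much work has gone into lowering such costs. On a finite horizon, Szpruch, Tan
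and Tse \cite{STT} replaced the interacting system by a Picard sequence of
conditionally independent systems. This reduced the cost of an expectation from
$\eps^{-5}$ to $\eps^{-4}|\log\eps|^3$. Later methods reach $\eps^{-3}$
\cite{ST}, and $\eps^{-2-o(1)}$ for additive noise \cite{HKN} or when the law
enters through one expectation \cite{BS}. These bounds concern a fixed horizon.
For the equilibrium, ergodic and self-interacting particle representations were
studied in \cite{ABRS,DJL,CP}. The work closest to ours is that of Kook, Zhang,
Chewi, Erdogdu and Li \cite{KZCEL}, who combine propagation of chaos for
\eqref{eq:gibbs} with fast samplers for $\pi_N$. Stochastic gradients, virtual
particles and thinning give other trade-offs \cite{SWN,TNR,CKBOM}. To our
knowledge, all available bounds on the cost of one sample are polynomial in
$1/\eps$. Randomised multilevel estimators \cite{RG,ACJJS,ACJ} can remove the
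bias of an expectation. They do so through rare corrections of large size, which
cannot serve as acceptance probabilities.

A frozen measure with a smooth, strongly convex potential can be sampled at a
cost polynomial in $d$ and $\log(1/\eps)$ \cite{AC}. This article shows that the
same is true of $\pi$.

\subsection{Iterated particle method}

We keep the principle of \cite{STT} that each Picard step uses fresh particles,
and we change the map that is iterated. A coarse particle approximation
$\hat\mu$ of $\pi$ gives a frozen measure $\nu=\Gamma(\hat\mu)$ with
$d\pi/d\nu=e^{-u}$, where $u$ is small. The function $u$ solves an equation of
the form
\begin{equation}\label{eq:idea}
(I+K)u=r+(K+\Pi)\psi(u),\qquad \psi(z):=e^{-z}-1+z,
\end{equation}
in which $K$, $\Pi$ and $r$ are integrals against $\nu$. All of the strong
interaction sits in the linear operator $I+K$. We invert it with a weighted
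particle system. Because this system is linear and its particles are fresh, its
mean does not feel that the number of particles is finite.

The remainder $\psi(u)$ is a power series. It is estimated without bias by
products of independent copies of the previous Picard iterate. Since it is
quadratic in a small quantity, we can afford to compute it only with small
probability. Each Picard step then calls the previous one less than once on
average. Thus the bias decays geometrically with the depth of the recursion,
while the expected cost stays bounded. The resulting estimator of $u$ is small in
a high moment, and can be used in a rejection step.

Several ingredients are classical. Products of independent copies underlie
branching representations of semilinear PDEs \cite{HOTTW}, and the inversion of
an operator by independent random factors is used in \cite{ABH}. Nacu and Peres
\cite{NP} localise before expanding in a power series to simulate analytic
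functions of a coin. The rejection step is the Poisson coin of \cite{BR}, which
has recently been applied to high-accuracy sampling in \cite{CCDR}.

\subsection{Main results of the iterative algorithm}

Our first result concerns convex potentials. In this case the equilibrium $\pi$
exists and is unique \cite{CMV}.

\begin{theorem}\label{thm:convex}
Let $W(x,y)=\phi(x-y)$, where $V,\phi\in C^2(\R^d)$, $\phi$ is even,
$\nabla V(0)=0$ and
\[
\alpha I\preceq\nabla^2V\preceq\beta I,\qquad
0\preceq\nabla^2\phi\preceq\beta I,\qquad \alpha>0 .
\]
Put $\kappa=\beta/\alpha$. There is an algorithm which, given $\alpha$, $\beta$
and $\eps\in(0,e^{-1})$, returns $X$ with $\tv(\mathrm{Law}(X),\pi)\le\eps$. Its
expected number of evaluations of $V,\phi,\nabla V,\nabla\phi$ is at most
\[
C\,d^3\big(\kappa\log(d/\eps)\big)^{C},
\]
where $C$ is an absolute constant.
\end{theorem}

Equation \eqref{eq:fix} makes sense on any Polish space $E$. Our second result
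needs no regularity of the kernel, and its bounds do not depend on $E$. For
symmetric $W$, the free energy is
$\mathcal F(\mu):=H(\mu|\m)+\frac12\iint W\,d\mu\,d\mu$, where $H$ is the
relative entropy.

\begin{theorem}\label{thm:bounded}
Let $\m$ be a probability measure on $E$, and let $W$ be Borel with $|W|\le A$,
$A\ge1$. Assume one of the following.
\begin{itemize}
\item[(i)] $W$ is monotone, that is, $\iint W\,d\sigma\,d\sigma\ge0$ for all
finite signed measures $\sigma$ of mass zero. Then \eqref{eq:fix} has a unique
solution $\pi$, and we put $\lambda=1$.
\item[(ii)] $W$ is symmetric, $\pi$ solves \eqref{eq:fix}, and
$\mathcal F(\mu)-\mathcal F(\pi)\ge\lambda H(\mu|\pi)$ for all $\mu$ and some
$\lambda\in(0,1]$.
\end{itemize}
For every $\eps\in(0,e^{-1})$ there are an integer
$N\le C\big(A\lambda^{-1}\log(1/\eps)\big)^{11}$ and an algorithm, depending only
on $A,\lambda,\eps$, that returns $X$ with $\tv(\mathrm{Law}(X),\pi)\le\eps$. In
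expectation it uses at most $CN^2$ evaluations of $W$ and $CN$ draws from frozen
measures $\Gamma(\mu)$, where $\mu$ has at most $N$ atoms. In case (ii) it also
uses one draw from $\pi_N$. The constant $C$ is absolute.
\end{theorem}

The proofs are completed in Sections \ref{sec:convex}--\ref{sec:coercive}. Case
(i) allows non-symmetric kernels. Its frozen draws can be made by rejection from
$\m$, which gives a total of $Ce^{2A}N^2$ evaluations of $W$. Case (ii) is a
nondegeneracy condition on the minimiser of the free energy, of the kind studied
in \cite{DGPS}. It says that polylogarithmically many particles can do the work
of $1/\eps$ particles. In every case, averaging $\lceil\eps^{-2}\rceil$
independent outputs estimates $\int P\,d\pi$, for bounded Borel $P$, with
mean-square error $O(\eps^2\|P\|_\infty^2)$.

Both results follow from Theorem \ref{thm:local}, which applies to any stable
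equilibrium of which a coarse approximation is known, even if other equilibria
exist. The polynomial exponents are large and we have not optimised them. We make
no claim about practical efficiency, nor about the transient laws $\mu_t$.

\subsection{Notation and conventions}

We write $\mu(f)=\int f\,d\mu$. For a kernel $G$, square brackets denote
integration in the arguments occupied by measures, as in $G[x,\mu]$, $G[\mu,y]$
and $G[\mu,\mu']$. The letter $c$ denotes an absolute constant that may change
from line to line. The algorithm depends on one large absolute constant $C_0$.
The constants $c$ never depend on $C_0$, and each inequality below is asserted
for $C_0$ large enough. The constant $C$ in the theorems may depend on $C_0$.
Arithmetic is exact, and uniform and Gaussian random numbers are available.

\section{The iterative sampling algorithm}

\subsection{Main assumptions on the equilibrium}

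Let $E$ be Polish, $\m$ a $\sigma$-finite measure on $E$, $W$ a Borel kernel and
$\pi$ a solution of \eqref{eq:fix}. Put
\[
\Delta(x,x';y,y'):=W(x,y)-W(x',y)-W(x,y')+W(x',y').
\]

\begin{assumption}\label{as:main}
There are $A,R\ge1$, $\lambda\in(0,1]$ and a Borel pseudo-metric $D$ on $E$ with
the following properties.
\begin{itemize}
\item[] \hKer\quad $|\Delta(x,x';y,y')|\le D(x,x')\,D(y,y')$ for all
$x,x',y,y'\in E$.
\item[] \hConc\quad $D[\pi,\pi]\le\sqrt{AR}$, and
$\pi(e^{t(f-\pi(f))})\le e^{At^2/2}$ for all $t\in\R$ and all Borel $f$ that are
$1$-Lipschitz for $D$.
\item[] \hStab\quad $W[h\pi,h\pi]\ge-(1-\lambda)\,\pi(h^2)$ for all
$h\in L^2(\pi)$ with $\pi(h)=0$.
\end{itemize}
\end{assumption}

The constant $A$ measures the strength of the interaction and $R$ is an effective
dimension. For symmetric $W$, \hStab\ bounds the Hessian of the free energy at
$\pi$ from below. The word Lipschitz refers to $D$ unless stated otherwise.

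Fix $o\in E$. Replacing $W(x,y)$ by $\Delta(x,o;y,o)$ and $\m$ by
$e^{-W(\cdot,o)}\m$ changes neither $\Gamma$ nor $\Delta$. For questions of
integrability we may therefore assume $|W(x,y)|\le D(x,o)D(y,o)$. For a
probability measure $\mu$, define the centred kernel
\[
k_\mu(x,y):=\iint\Delta(x,x';y,y')\,\mu(dx')\,\mu(dy').
\]
It has $\mu$-mean zero in each variable and the same double differences as $W$.
In particular $k_\mu[\sigma,\sigma']=W[\sigma,\sigma']$ when $\sigma$ and
$\sigma'$ have mass zero. The function $\bar D:=D[\cdot,\pi]$ is $1$-Lipschitz
and $D(x,y)\le\bar D(x)+\bar D(y)$. By \hConc\ and Lemma \ref{lm:prob}(a), for
$s\ge2$ and $1$-Lipschitz $f$,
\begin{equation}\label{eq:mom}
\|f-\pi(f)\|_{L^s(\pi)}\le\sqrt{As},\qquad
\|\bar D\|_{L^s(\pi)}\le2\sqrt{ARs}.
\end{equation}

Given $\eps\in(0,e^{-1})$, we set
\begin{equation}\label{eq:par}
L:=\lceil\log_2(C_0/\eps)\rceil,\qquad \Lambda:=\frac{C_0AL}{\lambda},\qquad
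\gamma:=\frac1{\Lambda^8R},\qquad N:=\lceil\Lambda^{11}R\rceil .
\end{equation}
The analysis also uses $\rho:=\Lambda^{-1}$, $\delta:=\Lambda^{-3}$ and
$q:=2L^2$. The input of the algorithm is an empirical measure
$\hat\mu=\frac1N\sum_{i=1}^N\delta_{x_i}$. We require it to be accurate only to a
negative power of $\Lambda$:
\begin{itemize}
\item[] \hWarm\quad The function $w:=-k_\pi[\cdot,\hat\mu]$ satisfies
$\|w\|_\star\le\delta$, where
\[
\|f\|_\star:=\sup_{s\in\{2,3,\dots\}}s^{-1}\|f\|_{L^s(\pi)} .
\]
\end{itemize}

\subsection{Direct application of particles and of rejection}\label{sec:direct}

Two natural approaches fall short. The first is to sample \eqref{eq:gibbs}. Take
$d=1$, $V(x)=x^2/2$ and $W(x,y)=(x-y)^2/2$. Then $\pi$ is a centred Gaussian with
variance $1/2$, while one coordinate under $\pi_N$ is a centred Gaussian with
variance $N/(2N-1)$. Their distance in total variation is of order $1/N$, however
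well $\pi_N$ is sampled.

The second is rejection sampling. Suppose that $\m$ is a probability measure and
$0\le W\le A$. Propose $X\sim\m$, draw a Poisson number, with mean $A$, of
independent $Y^i\sim\pi$, and accept with probability $\prod_i(1-W(X,Y^i)/A)$.
The mean of this product given $X$ is $e^{-W[X,\pi]}$, so the output has law
$\pi$. However, the $Y^i$ must be produced by the procedure itself, and each
proposal calls it $A$ times on average. For $A>1$ this recursion is
supercritical. Cutting it at a depth of order $\log(1/\eps)$ brings back a cost
polynomial in $1/\eps$.

\subsection{Construction of the iterative algorithm}\label{sec:constr}

Let $\nu:=\Gamma(\hat\mu)$. All random variables drawn below are independent.

\paragraph{Linear particle system.}
Given a function $S:E\to\R$, put $U_0=0$. For $j=0,\dots,N-1$, draw
$X_j,Y_j,Y_j'\sim\nu$ and define $U_{j+1}:=(1-\gamma)U_j+\gamma G_j$, where
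\begin{equation}\label{eq:lin}
\begin{split}
G_j(x):={}&\int\Delta(x,X_j;Y_j,z)\,\hat\mu(dz)\\
&+\Delta(x,X_j;Y_j,Y_j')\,\big(S(Y_j)-U_j(Y_j)\big)+S(Y_j).
\end{split}
\end{equation}
The function $U_j$ is stored as a linear combination of $1$, $W[\cdot,\hat\mu]$
and the functions $W(\cdot,Y_i)$, $W(\cdot,Y_i')$ with $i<j$.

\paragraph{Picard iteration.}
We define random functions $U^{(m)}$ recursively, starting from $U^{(0)}=0$. For
$m\ge1$, draw $J\in\{0,2,3,\dots,L\}$ with $\PP(J=j)=4^{-j}$ for $2\le j\le L$.
If $J=0$, put $S=0$. Otherwise generate $J$ independent copies
$U^{(m-1),1},\dots,U^{(m-1),J}$ of $U^{(m-1)}$ and put
\begin{equation}\label{eq:source}
S(x):=\frac{(-4)^J}{J!}\prod_{i=1}^JU^{(m-1),i}(x).
\end{equation}
Run the linear particle system with this $S$ and set $U^{(m)}:=U_N$.

\paragraph{Rejection step.}
Let $\chi(z):=\max\{-\frac12,\min\{z,\frac12\}\}$. Draw $X\sim\nu$, a Poisson
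variable $M$ with mean $1$, and $M$ independent copies $U^{(L),i}$ of $U^{(L)}$.
Return $X$ with probability
\begin{equation}\label{eq:acc}
\prod_{i=1}^M\Big(\frac12-\chi\big(U^{(L),i}(X)\big)\Big).
\end{equation}
Otherwise repeat this step with new random variables.

\begin{theorem}\label{thm:local}
Assume \hKer, \hConc, \hStab\ and \hWarm. Then the output $X$ of the algorithm
satisfies $\tv(\mathrm{Law}(X),\pi)\le c\,2^{-L}$. The algorithm uses in
expectation at most $cN$ draws from $\nu$ and $cN^2$ evaluations of $W$. These
cost bounds remain true if \hWarm\ fails, or if $\nu$ is replaced by any other
law.
\end{theorem}

The proof is given in Section \ref{sec:local}.

\section{Abstract framework for one iteration}

In this section we assume the hypotheses of Theorem \ref{thm:local} and study the
linear particle system with an arbitrary random source $S$. We write
$\|\cdot\|_s$ for the norm of $L^s(\nu)$, and define
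\[
Kh(x):=\int k_\nu(x,y)h(y)\,\nu(dy),\qquad \Pi h:=\nu(h),\qquad
r:=-k_\nu[\cdot,\hat\mu].
\]
Note that $K\Pi=\Pi K=0$. Finally, let $u:=w-\log\pi(e^w)$.

\subsection{Analysis of the frozen measure}

We first transfer the assumptions from $\pi$ to $\nu$.

\begin{lemma}\label{lm:frozen}
Let $s\ge2$ be an integer and $h\in L^2(\nu)$.
\begin{itemize}
\item[(a)] We have $d\pi/d\nu=e^{-u}$, $\|u\|_s\le cs\delta$ and
$\|e^{-u}\|_2\le2$.
\item[(b)] If $f$ is $1$-Lipschitz, then $\|f-\nu(f)\|_s\le c\sqrt{As}$. Also
$\|\bar D\|_s\le c\sqrt{ARs}$.
\item[(c)] $\|Kh\|_s\le cA\sqrt s\,\|h\|_2$.
\item[(d)] $\nu\big(h\,(I+K)h\big)\ge\frac\lambda2\|h\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $w$ has $\pi$-mean zero and differs from
$W[\cdot,\pi]-W[\cdot,\hat\mu]$ by a constant. By \hWarm,
$\pi(|w|^j)/j!\le(e\delta)^j$ for $j\ge2$, so $1\le\pi(e^w)\le1+c\delta^2$. Hence
$d\nu/d\pi=e^u$ and $\|u\|_{L^s(\pi)}\le2s\delta$. Expanding the exponential
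gives
\begin{equation}\label{eq:expu}
\|e^{tu}-1\|_{L^4(\pi)}\le\sum_{j\ge1}\frac{(8j\delta)^j}{j!}\le c\delta,
\qquad |t|\le1 .
\end{equation}
In particular $\|e^{-u}\|_2^2=\pi(e^{-u})\le2$ and $\|e^u\|_{L^2(\pi)}\le2$. The
Cauchy--Schwarz inequality then yields $\|f\|_s\le2\|f\|_{L^{2s}(\pi)}$ for every
$f$. This proves (a). Part (b) follows from \eqref{eq:mom} and
$\|f-\nu(f)\|_s\le2\|f-\pi(f)\|_s$.

The function $k_\nu(x,\cdot)-k_\nu(x',\cdot)$ has $\nu$-mean zero and is
$D(x,x')$-Lipschitz. By (b), $Kh$ is therefore Lipschitz with constant
$c\sqrt A\,\|h\|_2$. Since $\nu(Kh)=0$, a second application of (b) gives (c).

The same argument under $\pi$, with \eqref{eq:mom} for $s=4$ and H\"older's
inequality, gives
\begin{equation}\label{eq:bil}
|k_\pi[f\pi,f'\pi]|\le4A\,\|f\|_{L^{4/3}(\pi)}\|f'\|_{L^{4/3}(\pi)} .
\end{equation}
To prove (d), put $h_0=h-\nu(h)$, $g=h_0e^{u/2}$ and $f=g(e^{u/2}-1)$. Then
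$h_0\nu=(g+f)\pi$ and $\|g\|_{L^2(\pi)}=\|h_0\|_2\le\|h\|_2$. By \eqref{eq:expu},
$\|f\|_{L^{4/3}(\pi)}\le c\delta\|h\|_2$. Since $h_0\nu$ has mass zero,
\[
\nu(hKh)=k_\pi[(g+f)\pi,(g+f)\pi]\ge-(1-\lambda)\|h\|_2^2-cA\delta\|h\|_2^2 .
\]
Here we applied \hStab\ to $g-\pi(g)$ and \eqref{eq:bil} to the three terms that
contain $f$. Finally, $cA\delta\le\lambda/2$.
\end{proof}

Recall that $\psi(z)=\sum_{j\ge2}(-z)^j/j!$, and let $\psi_L$ be the sum of the
terms with $j\le L$.

\begin{lemma}\label{lm:eq}
The function $u$ satisfies \eqref{eq:idea}. Moreover,
\[
\|u\|_q+AL\|u\|_2\le\frac{c\rho}{C_0},\qquad \|\psi(u)\|_2\le c\delta^2,\qquad
\|\psi(u)-\psi_L(u)\|_2\le\rho\,2^{-L},\qquad \|r\|_q\le1 .
\]
\end{lemma}

\begin{proof}
Up to an additive constant, $u$ equals $W[\cdot,\pi-\hat\mu]$. Hence
\[
u-\Pi u=k_\nu[\cdot,\pi-\hat\mu]=Ke^{-u}+r=K\psi(u)-Ku+r .
\]
Since $\nu(e^{-u})=1$, we also have $\Pi u=\Pi\psi(u)$. This gives
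\eqref{eq:idea}.

By Lemma \ref{lm:frozen}(a), the first expression is at most
$c(L^2+AL)\delta\le c\rho/C_0$. The same lemma gives
$\|u^j\|_2/j!\le(c\delta)^j$. Summing over $j\ge2$ and over $j>L$ proves the
second and third bounds. The last follows from \eqref{eq:idea}, the previous
bounds and Lemma \ref{lm:frozen}(c).
\end{proof}

\subsection{Analysis of the linear particle system}

For a random function $F$ on $E$, define the mixed norms
\[
\tn{F}_s:=\Big\|\,x\mapsto\big(\E|F(x)|^L\big)^{1/L}\Big\|_s .
\]
They increase with $s$, and equal $\|F\|_s$ if $F$ is deterministic. The moment
in probability is taken first because it factorises over independent copies. Let
$T$ be a deterministic bounded operator from $L^2(\nu)$ to $L^q(\nu)$. Since
$2\le L\le q$, two applications of Minkowski's integral inequality give
\begin{equation}\label{eq:mink}
\tn{TF}_q\le\big(\E\|TF\|_q^L\big)^{1/L}
\le\|T\|_{2\to q}\big(\E\|F\|_2^L\big)^{1/L}\le\|T\|_{2\to q}\,\tn{F}_2 .
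\end{equation}
Put
\[
Q:=I-\gamma(I+K),\qquad \Sigma_j:=\gamma\sum_{i<j}Q^i,\qquad
\theta:=1-\frac{\gamma\lambda}4 .
\]

\begin{lemma}\label{lm:prop}
For every $j\ge0$ and every random function $F$,
\[
\tn{Q^jF}_q\le\theta^j\big(\tn{F}_q+cAL\,\tn{F}_2\big),\qquad
\tn{(K+\Pi)\Sigma_jF}_q\le\frac{c\Lambda}{C_0}\,\tn{F}_2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:frozen}(c) and (d),
\[
\|Qh\|_2^2\le(1-\gamma\lambda+c\gamma^2A^2)\|h\|_2^2
\le(1-\gamma\lambda/2)\|h\|_2^2 .
\]
Thus $\|Q\|_{2\to2}\le\theta$ and $\|\Sigma_j\|_{2\to2}\le4/\lambda$. Moreover
$\|K\|_{2\to q}\le cAL$. The second bound now follows from \eqref{eq:mink}. For
the first, write
\[
Q^j=(1-\gamma)^jI-\gamma K\sum_{i<j}(1-\gamma)^{j-1-i}Q^i .
\]
We have
$\gamma\sum_{i<j}(1-\gamma)^{j-1-i}\theta^i\le\theta^j/(1-\lambda/4)\le2\theta^j$,
and we apply \eqref{eq:mink} to the second term.
\end{proof}

The next lemma is the central estimate. The sampling noise enters the moment
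bound, but it is absent from the formula for the mean.

\begin{lemma}\label{lm:step}
Let $S$ be a random function, independent of the triples $(X_j,Y_j,Y_j')$, with
$\tn{S}_{2L}\le16\rho^2$. Then $\tn{U_N}_q\le\rho$ and
\begin{equation}\label{eq:mean}
\E U_N=u-Q^Nu+(K+\Pi)\Sigma_N\big(\E S-\psi(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ be generated by $S$ and the triples with index less than $j$.
Integrating \eqref{eq:lin} over the $j$th triple gives
\[
\E[G_j\,|\,\mathcal G_j]=r+K(S-U_j)+\Pi S .
\]
With $\xi_j:=G_j-\E[G_j|\mathcal G_j]$, the recursion becomes
\[
U_{j+1}=QU_j+\gamma\big(r+(K+\Pi)S\big)+\gamma\xi_j .
\]
The operators $Q$, $K$ and $\Pi$ commute, and $\Sigma_j(I+K)=I-Q^j$. Eliminating
$r$ by means of \eqref{eq:idea}, we obtain
\begin{equation}\label{eq:duh}
U_j=(I-Q^j)u+(K+\Pi)\Sigma_j\big(S-\psi(u)\big)
+\gamma\sum_{i<j}Q^{j-1-i}\xi_i .
\end{equation}
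We prove $\tn{U_j}_q\le\rho$ by induction. It holds for $j=0$. Suppose that it
holds for all indices less than $j$. By Lemmas \ref{lm:eq} and \ref{lm:prop}, the
first two terms of \eqref{eq:duh} have $\tn{\cdot}_q$-norm at most
\[
\frac{c\rho}{C_0}+\frac{c\Lambda}{C_0}\big(16\rho^2+c\delta^2\big)
\le\frac{c\rho}{C_0}.
\]

To bound the third term, fix $i<j$ and $x\in E$, and put
$f:=W(x,\cdot)-W(X_i,\cdot)$. Since $\nu(f)-\hat\mu(f)=r(x)-r(X_i)$,
\[
G_i(x)=\big(f(Y_i)-\nu(f)\big)+r(x)-r(X_i)
+\big(f(Y_i)-f(Y_i')\big)(S-U_i)(Y_i)+S(Y_i).
\]
Given $X_i$, the function $f$ is Lipschitz with constant
$\bar D(x)+\bar D(X_i)$. By Lemma \ref{lm:frozen}(b), both $f(Y_i)-\nu(f)$ and
$f(Y_i)-f(Y_i')$ have $L^{2L}(\PP)$-norm at most
\[
\tau(x):=c\sqrt{AL}\,\big(\bar D(x)+\|\bar D\|_{2L}\big),
\qquad\text{and}\qquad \|\tau\|_q\le cAL^{3/2}\sqrt R .
\]
The random function $S-U_i$ is independent of the $i$th triple. Integrating over
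it first, and then using the Cauchy--Schwarz inequality, we get
\[
\|G_i(x)\|_{L^L(\PP)}\le\tau(x)\big(1+\tn{S-U_i}_{2L}\big)
+|r(x)|+\|r\|_L+\tn{S}_L .
\]
It follows that $\tn{\xi_i}_q\le2\tn{G_i}_q\le cAL^{3/2}\sqrt R$.

For $\nu$-almost every $x$, the variables $(Q^{j-1-i}\xi_i)(x)$, $i<j$, are
martingale differences. We apply Lemma \ref{lm:prob}(c) at each such $x$, then
the triangle inequality in $L^{q/2}(\nu)$, and then Lemma \ref{lm:prop}. This
gives
\begin{align*}
\tn{\gamma\textstyle\sum_{i<j}Q^{j-1-i}\xi_i}_q
&\le\gamma\sqrt L\,\Big(\sum_{i<j}\tn{Q^{j-1-i}\xi_i}_q^2\Big)^{1/2}\\
&\le cA^2L^3\sqrt{\gamma R/\lambda}
\ \le\ c\,(\Lambda/C_0)^3\Lambda^{-4}\ \le\ c\rho/C_0 .
\end{align*}
Hence $\tn{U_j}_q\le c\rho/C_0\le\rho$, which completes the induction. Taking
expectations in \eqref{eq:duh} gives \eqref{eq:mean}.
\end{proof}

\section{Iteration of the algorithm}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}

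\paragraph{Moments.}
We claim that $\tn{U^{(m)}}_q\le\rho$ for all $m$. This is clear for $m=0$.
Assume it for $m-1$. The factors in \eqref{eq:source} are independent, so
\[
\|S(x)\|_{L^L(\PP)}\le\sum_{j=2}^L\frac{4^j}{j!}\,
\|U^{(m-1)}(x)\|_{L^L(\PP)}^j .
\]
Since $2Lj\le q$ for $j\le L$, it follows that
\[
\tn{S}_{2L}\le\sum_{j=2}^L\frac{4^j}{j!}\,\tn{U^{(m-1)}}_{2Lj}^j
\le e^{4\rho}-1-4\rho\le16\rho^2 .
\]
Lemma \ref{lm:step} proves the claim.

\paragraph{Bias.}
Let $u_m:=\E U^{(m)}$, so that $\|u_m\|_q\le\rho$. By independence and the choice
of the law of $J$, the source at step $m$ has mean $\psi_L(u_{m-1})$. Since also
$\|u\|_q\le\rho$, H\"older's inequality gives
\[
\|\psi_L(u_{m-1})-\psi_L(u)\|_2
\le\sum_{j=2}^L\frac{j\rho^{j-1}}{j!}\,\|u_{m-1}-u\|_q
\le2\rho\,\|u_{m-1}-u\|_q .
\]
By Lemmas \ref{lm:eq} and \ref{lm:prop},
$\|Q^Nu\|_q\le\theta^N\le e^{-\lambda\Lambda^3/4}\le2^{-L}$. We insert these
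bounds in \eqref{eq:mean} and use the same two lemmas again:
\[
\|u_m-u\|_q\le2^{-L}+\frac{c\Lambda}{C_0}
\Big(2\rho\|u_{m-1}-u\|_q+\rho\,2^{-L}\Big)
\le\frac12\|u_{m-1}-u\|_q+2\cdot2^{-L}.
\]
Therefore $\|u_L-u\|_q\le5\cdot2^{-L}$.

\paragraph{Law of the output.}
Put $\tilde u(x):=\E\,\chi(U^{(L)}(x))\in[-\frac12,\frac12]$. Given $X=x$, the
mean of \eqref{eq:acc} is $e^{-1/2-\tilde u(x)}$. The output therefore has a
density proportional to $e^{-\tilde u}$ with respect to $\nu$. Since
$|z-\chi(z)|\le|2z|^L$,
\[
\|\tilde u-u_L\|_2\le2^L\,\tn{U^{(L)}}_{2L}^L\le(2\rho)^L\le2^{-L}.
\]
Using Lemma \ref{lm:frozen}(a), we conclude that
\[
\tv(\mathrm{Law}(X),\pi)\le\|e^{-\tilde u}-e^{-u}\|_1
\le\|\tilde u-u\|_2\,\big(e^{1/2}+\|e^{-u}\|_2\big)\le c\,2^{-L}.
\]

\paragraph{Cost.}
One value of a stored function $U_j$ costs at most $3N$ evaluations of $W$. One
run of the linear system thus needs $3N$ draws from $\nu$ and at most $cN^2(1+J)$
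evaluations of $W$. Since $\E J\le\sum_{j\ge2}j4^{-j}<\frac12$, one copy of
$U^{(L)}$ involves at most $\sum_{i\ge0}2^{-i}=2$ runs in expectation. Each round
of the rejection step uses one such copy on average, and accepts with probability
at least $e^{-1}$. Wald's identity gives the stated bounds. This argument uses no
property of $\hat\mu$ or $\nu$. \qed

\medskip
It remains to verify the hypotheses in each setting. For a configuration
$\mathbf x=(x_1,\dots,x_N)$, put
$\Theta(\mathbf x):=\|\frac1N\sum_ik_\pi(\cdot,x_i)\|_\star$. Then \hWarm\ reads
$\Theta(\mathbf x)\le\delta$.

\begin{lemma}\label{lm:iid}
Assume \hKer\ and \hConc. Then
\[
|\Theta(\mathbf x)-\Theta(\mathbf x')|\le\frac{\sqrt A}N\sum_{i=1}^ND(x_i,x_i'),
\qquad \pi^{\otimes N}(\Theta)\le6A\sqrt{R/N}.
\]
\end{lemma}

\begin{proof}
The function $k_\pi(\cdot,y)-k_\pi(\cdot,y')$ has $\pi$-mean zero and is
$D(y,y')$-Lipschitz. The first bound thus follows from \eqref{eq:mom}.

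For fixed $x$, the function $k_\pi(x,\cdot)$ has $\pi$-mean zero and is
$\bar D(x)$-Lipschitz. Let the $x_i$ be independent with law $\pi$. By \hConc\
and Lemma \ref{lm:prob}(a), the average $w(x)$ has $L^s(\PP)$-norm at most
$\bar D(x)\sqrt{As/N}$. With $b:=2A\sqrt{R/N}$, Fubini's theorem and
\eqref{eq:mom} give $\E\|w\|_{L^s(\pi)}^s\le(sb)^s$. Hence
$\PP(\Theta>t)\le\sum_{s\ge2}(b/t)^s\le2b^2/t^2$ for $t\ge2b$, and
$\E\Theta\le3b$.
\end{proof}

\subsection{Convex potentials}\label{sec:convex}

We work under the hypotheses of Theorem \ref{thm:convex}.

\begin{lemma}[Verification of Assumption \ref{as:main}]\label{lm:cvx}
Assumption \ref{as:main} holds with $D(x,y)=\sqrt\beta\,|x-y|$, $A=\kappa$,
$R=2d$ and $\lambda=1/(1+\kappa)$.
\end{lemma}

\begin{proof}
Condition \hKer\ follows from the bound on $\nabla^2\phi$. The potential of $\pi$
has Hessian $\mathsf H=\nabla^2V+\mathsf M$, where
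$\mathsf M(x):=\int\nabla^2\phi(x-y)\,\pi(dy)$. As $\mathsf H\succeq\alpha I$,
Lemma \ref{lm:lc}(b) and (d) give \hConc.

Since $0\preceq\mathsf M\preceq\beta I$, we have
$\mathsf M\preceq\vartheta\mathsf H$ with
$\vartheta:=\beta/(\alpha+\beta)=1-\lambda$. Let $h\in L^2(\pi)$ have mean zero,
and put
\[
f:=W[\cdot,h\pi],\qquad v:=\mathsf H^{-1}\nabla f,\qquad
g(y):=\int\langle v(x),\nabla\phi(x-y)\rangle\,\pi(dx).
\]
The vector field $v$ is bounded, because $\nabla\phi$ is Lipschitz and
$\pi(h)=0$. By Fubini's theorem,
$\mathcal S:=\pi(\langle v,\mathsf Hv\rangle)=\pi(gh)$. We have
$\nabla g(y)=-\int\nabla^2\phi(x-y)v(x)\,\pi(dx)$. Since $\nabla^2\phi$ is even
and nonnegative, the Cauchy--Schwarz inequality gives, for every $z\in\R^d$,
\[
\langle z,\nabla g(y)\rangle^2\le\langle z,\mathsf M(y)z\rangle
\int\langle v(x),\nabla^2\phi(x-y)v(x)\rangle\,\pi(dx).
\]
Take $z=\mathsf H(y)^{-1}\nabla g(y)$ and use
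$\mathsf M\preceq\vartheta\mathsf H$. After integration in $y$, Lemma
\ref{lm:lc}(a) yields
\[
\mathrm{Var}_\pi(g)\le\pi(\langle\nabla g,\mathsf H^{-1}\nabla g\rangle)
\le\vartheta\,\pi(\langle v,\mathsf Mv\rangle)\le\vartheta^2\mathcal S .
\]
Hence $\mathcal S=\pi(gh)\le\vartheta\sqrt{\mathcal S}\,\|h\|_{L^2(\pi)}$. Using
Lemma \ref{lm:lc}(a) once more,
$\mathrm{Var}_\pi(f)\le\mathcal S\le\vartheta^2\pi(h^2)$. Therefore
$|W[h\pi,h\pi]|=|\pi(fh)|\le\vartheta\,\pi(h^2)$, which gives \hStab.
\end{proof}

The potential of $\pi_N$ has Hessian between $\alpha I$ and $3\beta I$ on
$\R^{Nd}$, and it is minimal at the origin. The comparison of $\pi_N$ with
$\pi^{\otimes N}$ in the next proof is standard; see \cite{KZCEL}.

\begin{lemma}[Verification of \hWarm]\label{lm:cvxwarm}
We have $\pi_N(\Theta>\delta)\le2^{-L}$.
\end{lemma}

\begin{proof}
The gradient in $x_i$ of $\log(d\pi^{\otimes N}/d\pi_N)$ is
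\[
\frac1{N-1}\sum_{j\ne i}
\Big(\nabla\phi(x_i-x_j)-\int\nabla\phi(x_i-y)\,\pi(dy)\Big).
\]
Under $\pi^{\otimes N}$ and given $x_i$, the summands are independent and
centred, with second moment at most $\beta^2d/\alpha$. By Lemma \ref{lm:lc}(c),
$\mathcal W_2^2(\pi^{\otimes N},\pi_N)\le2\kappa^2d/\alpha$. By Lemma
\ref{lm:iid}, $\Theta$ is $\sqrt{\kappa\beta/N}$-Lipschitz for the Euclidean
norm, and so
\[
\pi_N(\Theta)\le6\kappa\sqrt{2d/N}+\kappa^2\sqrt{2d/N}\le\delta/2 .
\]
Lemma \ref{lm:lc}(b) and Chernoff's bound give
$\pi_N(\Theta>\delta)\le\exp(-N\delta^2/(8\kappa^2))\le2^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Draw $\mathbf x$ from $\pi_N$ to accuracy $2^{-L}$ by Lemma \ref{lm:sampler}. If
$|\mathbf x|^2>2^LNd/\alpha$, return $0$. By Lemma \ref{lm:lc}(d), this event has
$\pi_N$-probability at most $2^{-L}$. Otherwise let $\hat\mu$ be the empirical
measure of $\mathbf x$.

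The potential $f=V+W[\cdot,\hat\mu]$ of $\nu$ has Hessian between $\alpha I$ and
$2\beta I$, and $|\nabla f(0)|\le\beta\sqrt{2^Ld/\alpha}$. Put $\eta=2^{-L}/N$.
In $c\kappa\log(\kappa d/\eta)$ steps, gradient descent finds a point $x_*$ with
$|\nabla f(x_*)|\le\eta\sqrt\alpha$. The potential
$f-\langle\nabla f(x_*),\cdot\rangle$ is minimal at $x_*$. By Lemma
\ref{lm:lc}(c) and Pinsker's inequality, its Gibbs measure is within $\eta$ of
$\nu$ in total variation. Lemma \ref{lm:sampler} thus provides independent draws
whose law is within $2\eta$ of $\nu$.

Run the algorithm of Section \ref{sec:constr} with these draws, and couple each
of them optimally with an exact draw. By the cost bound in Theorem
\ref{thm:local}, the two runs differ with probability at most $cN\eta=c2^{-L}$.
By Theorem \ref{thm:local} and Lemmas \ref{lm:cvx} and \ref{lm:cvxwarm}, the
total error is at most $c2^{-L}\le\eps$.

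One evaluation of the potential of $\pi_N$, or of its gradient, costs $cN^2$
evaluations of the data. For $f$ the cost is $cN$. The expected total is
therefore at most
\[
c\kappa\big(N^2\sqrt{Nd}+N^2\sqrt d\big)\log^c(\kappa dN2^L).
\]
Since $N\le Cd\,(\kappa^2\log(1/\eps))^{11}$, the theorem follows.
\end{proof}

\subsection{Monotone kernels}\label{sec:monotone}

In both cases of Theorem \ref{thm:bounded}, conditions \hKer\ and \hConc\ hold
with $D(x,y)=2\sqrt A\,\mathbf 1_{x\ne y}$ and $R=4$, by Lemma \ref{lm:prob}(b).
In this subsection and the next we write $k=k_\pi$, so that $|k|\le4A$.

Assume (i). The map $\Gamma$ preserves the set of probability densities with
respect to $\m$ that are bounded by $e^{2A}$. On this set it turns weak
convergence in $L^2(\m)$ into strong convergence, by dominated convergence.
Schauder's theorem gives a solution $\pi$ of \eqref{eq:fix}. If $\pi'$ is another
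solution, then
\[
H(\pi|\pi')+H(\pi'|\pi)=-W[\pi-\pi',\pi-\pi']\le0,
\]
so $\pi'=\pi$. Condition \hStab\ holds with $\lambda=1$.

We obtain $\hat\mu$ by a sampled form of entropic fictitious play \cite{CRW}. Fix
any $x_0\in E$, and for $i\ge1$ draw
\begin{equation}\label{eq:fp}
x_i\sim\mu_i:=\Gamma\Big(\frac1i\sum_{j=0}^{i-1}\delta_{x_j}\Big).
\end{equation}
The next proof adapts the regret analysis of follow-the-leader \cite{HAK}.

\begin{lemma}[Verification of \hWarm]\label{lm:monwarm}
We have $\PP(\Theta(x_1,\dots,x_N)>\delta)\le2\cdot2^{-L}$.
\end{lemma}

\begin{proof}
Put $g_i:=\sum_{j<i}k(\cdot,x_j)$ and $H_i:=H(\mu_i|\pi)$. For $t>0$ and bounded
$g$, let
\[
\Phi(t,g):=t\log\pi(e^{-g/t})=\max_\mu\{-\mu(g)-tH(\mu|\pi)\}.
\]
Since $\mu_i\propto e^{-g_i/i}\pi$, the maximum defining $\Phi_i:=\Phi(i,g_i)$ is
attained at $\mu_i$. Hence $\Phi_1+H_1=-\mu_1(g_1)\le4A$. Also $\Phi_i\ge0$,
because $\pi(g_i)=0$. By the variational formula and Lemma \ref{lm:prob}(b),
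\[
\Phi_{i+1}+H_{i+1}\le\Phi(i,g_{i+1})
=\Phi_i+i\log\mu_i\big(e^{-k(\cdot,x_i)/i}\big)
\le\Phi_i-k[\mu_i,x_i]+\frac{8A^2}i .
\]
Summation gives
\begin{equation}\label{eq:regret}
\sum_{i=1}^NH_i\le cA^2\log N-\sum_{i=1}^Nk[\mu_i,x_i].
\end{equation}
Given the past, $k[\mu_i,x_i]$ has mean $W[\mu_i-\pi,\mu_i-\pi]\ge0$. By
Pinsker's inequality, its absolute value is at most $4A\sqrt{2H_i}$. With
$t=1/(32A^2)$, Lemma \ref{lm:prob}(b) shows that
\[
n\mapsto\exp\Big(-t\sum_{i\le n}\big(k[\mu_i,x_i]+\tfrac12H_i\big)\Big)
\]
is a supermartingale. Markov's inequality and \eqref{eq:regret} imply that
$\sum_{i\le N}H_i\le cA^2(L+\log N)$ with probability at least $1-e^{-L}$. On
this event, Pinsker's inequality gives
\[
\sup_x\Big|\frac1N\sum_{i=1}^Nk[x,\mu_i]\Big|
\le4A\Big(\frac2N\sum_{i=1}^NH_i\Big)^{1/2}
\le cA^2\sqrt{\frac{\Lambda}N}\le\frac\delta2 .
\]

It remains to bound $Z(x):=\frac1N\sum_{i=1}^N(k(x,x_i)-k[x,\mu_i])$. For each
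$x$ this is an average of martingale differences. Lemma \ref{lm:prob}(a) and (b)
give $\E\|Z\|_{L^s(\pi)}^s\le(4A\sqrt{s/N})^s$. For integers $s\ge L$, Markov's
inequality yields
\[
\PP\Big(\|Z\|_{L^s(\pi)}>\frac{s\delta}{2L}\Big)
\le\Big(\frac{8AL}{\delta\sqrt{sN}}\Big)^s\le4^{-s}.
\]
If none of these events occurs, then $\|Z\|_\star\le\delta/2$, since the case
$s=L$ controls all smaller $s$. A union bound completes the proof.
\end{proof}

Theorem \ref{thm:bounded}(i) now follows from Theorem \ref{thm:local}, applied to
the empirical measure of $x_1,\dots,x_N$. The total error is at most
$c2^{-L}\le\eps$, and \eqref{eq:fp} adds $N$ frozen draws to the cost.

\subsection{Coercive free energies}\label{sec:coercive}

Assume (ii). By \eqref{eq:fix} and symmetry,
$\mathcal F(\mu)-\mathcal F(\pi)=H(\mu|\pi)+\frac12k[\mu,\mu]$. The hypothesis
thus reads
\begin{equation}\label{eq:coer}
\tfrac12k[\mu,\mu]\ge-(1-\lambda)H(\mu|\pi).
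\end{equation}
Take $\mu=(1+th)\pi$ with $h$ bounded and centred, and let $t\to0$. This gives
\hStab\ for bounded $h$, and then for all $h$ by density. The next proof uses the
chain rule for entropy in the manner of \cite{DE}.

\begin{lemma}[Verification of \hWarm]\label{lm:coerwarm}
We have $\pi_N(\Theta>\delta)\le2^{-L}$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\{\Theta>\delta\}$. We may assume $\pi_N(\mathcal B)>0$. Let
$(x_1,\dots,x_N)$ have law $\mathbb Q:=\pi_N(\cdot\,|\,\mathcal B)$, and let
$\mu_i$ be the conditional law of $x_i$ given $x_1,\dots,x_{i-1}$. Then
\[
\mathcal H:=H(\mathbb Q|\pi^{\otimes N})=\sum_{i=1}^N\E H(\mu_i|\pi)
\ge-\log\pi^{\otimes N}(\mathcal B).
\]
The density of $\pi_N$ with respect to $\pi^{\otimes N}$ is
$\mathcal Z^{-1}\exp(-\frac1{N-1}\sum_{i<j}k(x_i,x_j))$, and $\mathcal Z\ge1$ by
Jensen's inequality. Therefore
\begin{equation}\label{eq:ent}
-\log\pi_N(\mathcal B)=H(\mathbb Q|\pi_N)
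\ge\mathcal H+\frac1{N-1}\,\E\sum_{i<j}k(x_i,x_j).
\end{equation}
Put $Z_j(y):=\sum_{i<j}(k(x_i,y)-k[\mu_i,y])$. By conditioning,
\[
\E\sum_{i<j}k(x_i,x_j)=\E\sum_{i<j}k[\mu_i,\mu_j]+\E\sum_j\mu_j(Z_j).
\]
Let $\bar\mu=\frac1N\sum_i\mu_i$. By \eqref{eq:coer} and convexity of the
entropy,
\[
\E\sum_{i<j}k[\mu_i,\mu_j]\ge\frac{N^2}2\,\E\,k[\bar\mu,\bar\mu]-2AN
\ge-N(1-\lambda)\mathcal H-2AN .
\]
For $t>0$, the entropy inequality gives
$-t\mu_j(Z_j)\le H(\mu_j|\pi)+\log\pi(e^{-tZ_j})$. By Jensen's inequality and
Lemma \ref{lm:prob}(b), the last term has mean at most $8A^2Nt^2$. With
$t=4/(\lambda N)$ we obtain
\[
\E\sum_j\mu_j(Z_j)\ge-\frac{\lambda N}4\,\mathcal H-\frac{32A^2N}\lambda .
\]
Since $N\ge4/\lambda$, inserting the last two bounds in \eqref{eq:ent} gives
\[
\log\pi_N(\mathcal B)\le-\frac\lambda2\,\mathcal H+\frac{68A^2}\lambda
\le\frac\lambda2\log\pi^{\otimes N}(\mathcal B)+\frac{68A^2}\lambda .
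\]
By Lemma \ref{lm:iid}, $\pi^{\otimes N}(\Theta)\le\delta/2$, and changing one
coordinate changes $\Theta$ by at most $2A/N$. McDiarmid's inequality gives
$\log\pi^{\otimes N}(\mathcal B)\le-N\delta^2/(8A^2)$. As
$N\delta^2\ge\Lambda^5$, we conclude that $\log\pi_N(\mathcal B)\le-L$.
\end{proof}

Theorem \ref{thm:bounded}(ii) follows by applying Theorem \ref{thm:local} to the
empirical measure of one draw from $\pi_N$.

\section{Examples}

\subsection{Two-layer networks}

Let $(z_i,y_i)_{i\le n}$ be data, $h(x,z)$ a bounded Borel neuron with parameter
$x$, $\m$ a prior and $\sigma>0$ a temperature. Put
$s_i(\mu)=\int h(x,z_i)\,\mu(dx)$. Mean-field Langevin training \cite{MMN,HRSS}
seeks the minimiser of
\[
\frac1{2n}\sum_{i=1}^n\big(s_i(\mu)-y_i\big)^2+\sigma H(\mu|\m).
\]
This functional is $\sigma\mathcal F(\mu)$ for the monotone kernel
\[
W(x,x')=\frac1{\sigma n}\sum_{i=1}^n
\big(h(x,z_i)-y_i\big)\big(h(x',z_i)-y_i\big).
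\]
Theorem \ref{thm:bounded}(i) applies at every temperature. The number of frozen
draws does not depend on $n$ or on the dimension of $x$, except through
$\sup|W|$.

\subsection{Zero-sum games}

Let $f$ be a bounded Borel payoff on $E_1\times E_2$, and let
$\m=\m_1\otimes\m_2$. The kernel $W((x,y),(x',y'))=f(x,y')-f(x',y)$ is
antisymmetric, hence monotone. Its equilibrium is $\pi_1\otimes\pi_2$, where
\[
\pi_1\propto e^{-f[\cdot,\pi_2]}\m_1,\qquad
\pi_2\propto e^{f[\pi_1,\cdot]}\m_2 .
\]
This is the entropy-regularised mixed Nash equilibrium, for which particle
methods are analysed in \cite{KYOYS}. Theorem \ref{thm:bounded}(i) samples it
with polylogarithmically many draws from regularised best responses to finitely
supported strategies.

\appendix

\section{Useful lemmas}

\begin{lemma}\label{lm:prob}
\begin{itemize}
\item[(a)] If $\E e^{tZ}\le e^{vt^2/2}$ for all $t\in\R$, then
$\|Z\|_{L^s(\PP)}\le\sqrt{vs}$ for $s\ge2$.
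\item[(b)] If $Z$ takes values in an interval of length $2b$, then
$\E e^{t(Z-\E Z)}\le e^{b^2t^2/2}$ for all $t\in\R$. The same holds conditionally
on a $\sigma$-algebra.
\item[(c)] If $(\zeta_i)$ are martingale differences and $p\ge2$, then
$\|\sum_i\zeta_i\|_{L^p(\PP)}^2\le(p-1)\sum_i\|\zeta_i\|_{L^p(\PP)}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $|z|^s\le(s/(et))^s(e^{tz}+e^{-tz})$ with $t=\sqrt{s/v}$. This gives
$\E|Z|^s\le2(vs/e)^{s/2}\le(vs)^{s/2}$. Part (b) is Hoeffding's lemma, and (c) is
proved in \cite{Rio}.
\end{proof}

The following facts are classical; see \cite{BL} for (a) and \cite{BGL} for (b)
and (c). Part (d) follows from
$\int\langle\nabla f(x),x-x_*\rangle\,\mu(dx)=n$.

\begin{lemma}\label{lm:lc}
Let $\mu\propto e^{-f}dx$ on $\R^n$, where $f\in C^2$ has minimiser $x_*$ and
$\alpha I\preceq\nabla^2f\preceq\beta'I$ with $\alpha>0$.
\begin{itemize}
\item[(a)] $\mathrm{Var}_\mu(g)\le\mu(\langle\nabla g,(\nabla^2f)^{-1}\nabla
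g\rangle)$ for $g\in C^1\cap L^2(\mu)$.
\item[(b)] $\mu(e^{t(g-\mu(g))})\le e^{t^2/(2\alpha)}$ for $t\in\R$ and every $g$
that is $1$-Lipschitz for the Euclidean norm.
\item[(c)] If $\mu'$ has a positive $C^1$ density with respect to $\mu$, and
$\mathcal W_2$ is the quadratic Wasserstein distance, then
\[
\frac\alpha2\,\mathcal W_2^2(\mu',\mu)\le H(\mu'|\mu)
\le\frac1{2\alpha}\,\mu'\Big(\Big|\nabla\log\frac{d\mu'}{d\mu}\Big|^2\Big).
\]
\item[(d)] $\int|x-x_*|^2\,\mu(dx)\le n/\alpha$.
\end{itemize}
\end{lemma}

\begin{lemma}[Altschuler and Chewi \cite{AC}]\label{lm:sampler}
In the setting of Lemma \ref{lm:lc}, put $\kappa'=\beta'/\alpha$. There is an
algorithm which, given $x_*$, $\alpha$, $\beta'$ and $\eta\in(0,e^{-1})$, returns
a point whose law is within $\eta$ of $\mu$ in total variation. Its expected
number of evaluations of $f$ and $\nabla f$ is at most
$c\kappa'\sqrt n\,\log^c(\kappa'n/\eta)$.
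\end{lemma}

\section{Algorithm for the iterative particle sampler}

\noindent\textbf{Input:} the constants $A,R,\lambda$ and the accuracy $\eps$.

\noindent\textbf{Output:} a point whose law is within $\eps$ of $\pi$ in total
variation.
\begin{enumerate}
\item Compute $L$, $\gamma$ and $N$ from \eqref{eq:par}.
\item Obtain $x_1,\dots,x_N$ from \eqref{eq:fp} in the monotone case, and from
$\pi_N$ otherwise. Put $\hat\mu=\frac1N\sum_i\delta_{x_i}$ and
$\nu=\Gamma(\hat\mu)$.
\item Draw $X\sim\nu$ and a Poisson variable $M$ with mean $1$.
\item Generate $M$ independent copies of $U^{(L)}$ by the recursion
\eqref{eq:lin}--\eqref{eq:source}.
\item Return $X$ with probability \eqref{eq:acc}. Otherwise go to step 3.
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{ABH} N.~Agarwal, B.~Bullins and E.~Hazan. Second-order stochastic
optimization for machine learning in linear time. \emph{J. Mach. Learn. Res.} 18,
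2017.

\bibitem{ABRS} H.~AlRachid, M.~Bossy, C.~Ricci and \L.~Szpruch. New particle
representations for ergodic McKean--Vlasov SDEs. \emph{ESAIM Proc. Surveys} 65,
2019.

\bibitem{AC} J.~M. Altschuler and S.~Chewi. Faster high-accuracy log-concave
sampling via algorithmic warm starts. \emph{J. ACM} 71, 2024.

\bibitem{ACJJS} H.~Asi, Y.~Carmon, A.~Jambulapati, Y.~Jin and A.~Sidford.
Stochastic bias-reduced gradient methods. \emph{NeurIPS}, 2021.

\bibitem{ACJ} E.~Awadelkarim, N.~K. Chada and A.~Jasra. Unbiased approximations
for stationary distributions of McKean--Vlasov SDEs. Preprint, 2024.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{BR} A.~Beskos and G.~O. Roberts. Exact simulation of diffusions.
\emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{BS} A.~Bouillon and G.~Samaey. Convergence of a single-ensemble
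multilevel scheme for McKean--Vlasov SDEs. arXiv:2609.10000, 2026.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22,
1976.

\bibitem{CMV} J.~A. Carrillo, R.~J. McCann and C.~Villani. Kinetic equilibration
rates for granular media and related equations. \emph{Rev. Mat. Iberoam.} 19,
2003.

\bibitem{CP} J.-F. Chassagneux and G.~Pag\`es. Computing the invariant
distribution of McKean--Vlasov SDEs by ergodic simulation. Preprint, 2024.

\bibitem{CCDR} F.~Chen, S.~Chewi, C.~Daskalakis and A.~Rakhlin. High-accuracy
sampling for diffusion models and log-concave distributions. Preprint, 2026.

\bibitem{CRW} F.~Chen, Z.~Ren and S.~Wang. Entropic fictitious play for mean
field optimization problem. \emph{J. Mach. Learn. Res.} 24, 2023.

\bibitem{CKBOM} Z.~Chen, H.~Kanagawa, F.-X. Briol, C.~J. Oates and L.~Mackey.
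Thinned mean field Langevin dynamics. arXiv:2605.28589, 2026.

\bibitem{DGPS} M.~G. Delgadino, R.~S. Gvalani, G.~A. Pavliotis and S.~A. Smith.
Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time
propagation of chaos for weakly interacting diffusions. \emph{Comm. Math. Phys.}
401, 2023.

\bibitem{DJL} K.~Du, Y.~Jiang and J.~Li. Empirical approximation to invariant
measures for McKean--Vlasov processes: mean-field interaction vs
self-interaction. \emph{Bernoulli} 29, 2023.

\bibitem{DE} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the
Theory of Large Deviations}. Wiley, 1997.

\bibitem{HAK} E.~Hazan, A.~Agarwal and S.~Kale. Logarithmic regret algorithms for
online convex optimization. \emph{Mach. Learn.} 69, 2007.

\bibitem{HOTTW} P.~Henry-Labord\`ere, N.~Oudjane, X.~Tan, N.~Touzi and X.~Warin.
Branching diffusion representation of semilinear PDEs and Monte Carlo
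approximation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55, 2019.

\bibitem{HRSS} K.~Hu, Z.~Ren, D.~\v{S}i\v{s}ka and \L.~Szpruch. Mean-field
Langevin dynamics and energy landscape of neural networks. \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} 57, 2021.

\bibitem{HKN} M.~Hutzenthaler, T.~Kruse and T.~A. Nguyen. Multilevel Picard
approximations for McKean--Vlasov stochastic differential equations. \emph{J.
Math. Anal. Appl.} 507, 2022.

\bibitem{KYOYS} J.~Kim, K.~Yamamoto, K.~Oko, Z.~Yang and T.~Suzuki. Symmetric
mean-field Langevin dynamics for distributional minimax problems. \emph{ICLR},
2024.

\bibitem{KZCEL} Y.~Kook, M.~S. Zhang, S.~Chewi, M.~A. Erdogdu and M.~B. Li.
Sampling from the mean-field stationary distribution. \emph{COLT}, 2024.

\bibitem{Lac} D.~Lacker. Quantitative approximate independence for continuous
mean field Gibbs measures. \emph{Electron. J. Probab.} 27, 2022.

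\bibitem{McK} H.~P. McKean. A class of Markov processes associated with nonlinear
parabolic equations. \emph{Proc. Natl. Acad. Sci. USA} 56, 1966.

\bibitem{MMN} S.~Mei, A.~Montanari and P.-M. Nguyen. A mean field view of the
landscape of two-layer neural networks. \emph{Proc. Natl. Acad. Sci. USA} 115,
2018.

\bibitem{NP} \c{S}.~Nacu and Y.~Peres. Fast simulation of new coins from old.
\emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{RG} C.-H. Rhee and P.~W. Glynn. Unbiased estimation with square root
convergence for SDE models. \emph{Oper. Res.} 63, 2015.

\bibitem{Rio} E.~Rio. Moment inequalities for sums of dependent random variables
under projective conditions. \emph{J. Theoret. Probab.} 22, 2009.

\bibitem{SWN} T.~Suzuki, D.~Wu and A.~Nitanda. Mean-field Langevin dynamics:
time-space discretization, stochastic gradient, and variance reduction.
\emph{NeurIPS}, 2023.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. Lecture Notes in
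Math. 1464, Springer, 1991.

\bibitem{STT} \L.~Szpruch, S.~Tan and A.~Tse. Iterative multilevel particle
approximation for McKean--Vlasov SDEs. \emph{Ann. Appl. Probab.} 29, 2019.
arXiv:1706.00907.

\bibitem{ST} \L.~Szpruch and A.~Tse. Antithetic multilevel sampling method for
nonlinear functionals of measure. \emph{Ann. Appl. Probab.} 31, 2021.

\bibitem{TNR} C.~Tankala, D.~M. Nagaraj and A.~Raj. Beyond propagation of chaos:
a stochastic algorithm for mean field optimization. \emph{COLT}, 2025.

\end{thebibliography}
\end{document}
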